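\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm,enumitem}
\usepackage[margin=1.15in]{geometry}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Pb}{\mathbf{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Law}{\mathcal{L}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\TV}{TV}

\begin{document}
\title{Sharp Thresholds and Optimal Rates for Bootstrap Refinements in Lasso and other Penalized Regression Methods}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Das, Chatterjee and Lahiri (2019) showed that the bootstrap is second order correct for penalized regression estimators that select the right model. Their conditions keep the number $p_0$ of active covariates below $n^{1/12}$ for the Lasso and below $n^{1/2}$ for the other methods. We determine how large $p_0$ can really be. With refitted residuals, the residual and perturbation bootstraps are second order correct whenever $p_0=o(n)$, and in general no further. A bootstrap calibrated for skewness has error $O_p(\{n(n-2p_0)\}^{-1/2})$ for $p_0<n/2$. No method improves on this rate. Thus second order correctness is attainable over all designs if and only if $n-2p_0\to\infty$. We also find the optimal rate for each individual design. The errors need six moments and Cram\'er's condition; for second order correctness alone, a nonlattice distribution is enough.
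\end{abstract}
\tableofcontents

\section{Introduction}
Suppose that the data follow the linear model
\begin{equation}
y_i=x_i'\beta+\epsilon_i,\qquad i=1,\dots,n,
\end{equation}
with fixed design vectors $x_i\in\R^p$ and iid errors. Let $\A=\{j:\beta_j\ne0\}$ and $p_0=|\A|$. Both $p$ and $p_0$ may grow with $n$. A penalized estimator $\hat\beta$ is variable selection consistent (VSC) if its support $\hat\A$ equals $\A$ with probability tending to one. Under suitable conditions SCAD, MCP and the adaptive Lasso are VSC. So is the Lasso, which minimizes $\sum_i(y_i-x_i't)^2+\lambda\sum_j|t_j|$ for some $\lambda>0$.

The target of inference is $D\beta$, where $D$ is a known $q\times p$ matrix and $q$ is fixed. An approximation to the law of a pivot is second order correct if its error is $o_p(n^{-1/2})$ uniformly over convex sets. Das, Chatterjee and Lahiri (2019), hereafter DCL, established this property for the residual and perturbation bootstraps. Their Theorem 7, on the Lasso, assumes eight moments and Cram\'er's condition for $(\epsilon_1,\epsilon_1^2)$. Its restrictions on $\lambda$ force $p_0^3\log n=o(n^{1/4})$. Their Theorems 5 and 6, on estimators with the oracle property, require $p_0=o(n^{1/2}(\log n)^{-3/2})$.

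We find the exact range of $p_0$ and the optimal rate. The results are the following.
\begin{enumerate}[label=(\Roman*)]
\item If the residuals come from the least squares refit, both bootstraps are second order correct for all $p_0=o(n)$. This needs six moments and nonlattice errors. Under Cram\'er's condition for $\epsilon_1$, the residual bootstrap has error $O_p(n^{-1}+p_0n^{-3/2})$. The range and this rate are sharp (Theorems \ref{t:boot} and \ref{t:rep}).
\item A bootstrap calibrated for skewness goes beyond $p_0=o(n)$. For $p_0<n/2$ its error is $O_p(\{n(n-2p_0)\}^{-1/2})$. In particular the error is $O_p(n^{-1})$ whenever $\limsup p_0/n<1/2$ (Theorem \ref{t:cal}).
\item No method does better, even if it is told $\A$. For an individual design the optimal rate is governed by $\sum_{i,j}M_{ij}^3$, where $M$ is the residual projection of the true model, and the calibrated bootstrap attains it (Theorems \ref{t:low} and \ref{t:rep}).
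\item These results apply to the Lasso under irrepresentable and minimal signal conditions (Theorem \ref{t:lasso}). For the residual bootstrap exactly as DCL define it, we give a necessary and sufficient condition for second order correctness. In orthogonal designs with the usual $\lambda$ it reads $p_0=o(n^{1/2}/\log n)$ (Theorem \ref{t:dcl}). So their procedure does have to be changed to obtain (I).
\end{enumerate}
The main tool is an Edgeworth expansion with remainder $O(n^{-1})$ for a linear form studentized by an arbitrary quadratic form of bounded operator norm. It lets us keep the whole residual sum of squares in the pivot, instead of approximating it by $\sum_i\epsilon_i^2$.

We now turn to earlier work. For a fixed number of covariates, Edgeworth expansions for the regression bootstrap go back to Liu (1988), Navidi (1989) and Lahiri (1992). Bloznelis and Putter (2003) treated Student's statistic under a nonlattice condition. First order behaviour with many covariates was studied by Bickel and Freedman (1983) and El Karoui and Purdom (2018). Mammen (1993) compared bootstrap rates for least squares with random design through formal expansions; the order $n^{-1}+pn^{-3/2}$ arises there for the wild bootstrap. In penalized regression, higher order results are due to Chatterjee and Lahiri (2013), Das, Gregory and Lahiri (2019) and DCL, and to Horowitz and Rafi (2023) for nonlinear models. Choudhury and Das (2026) prove first order validity for the whole active Lasso vector in generalized linear models, with $p_0$ below $n^{1/3}$. Estimation of skewness from residuals, including the normalization by $\sum M_{ij}^3$, is classical; see Anscombe (1961), Pukelsheim (1980) and McCullagh and Pregibon (1987). The optimality results there concern unbiased polynomial estimators, whereas our lower bound covers all estimators.

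Section 2 defines the bootstrap schemes and Section 3 lists the assumptions. Section 4 gives the expansion of the pivot. Section 5 contains the main results and Section 6 the proofs.

\section{Description of the Bootstrap Methods}
Let $X$ be the design matrix and $X^j$ its $j$th column. Let $X_1$ and $D_1$ consist of the columns of $X$ and $D$ indexed by $\A$, and let $x_i^{(1)}$ be the $i$th row of $X_1$. Put $\nu=n-p_0$ and
\begin{gather*}
H=X_1(X_1'X_1)^{-1}X_1',\qquad M=I-H,\qquad L=\sum_{i,j}M_{ij}^3,\\
\Omega=D_1(X_1'X_1)^{-1}D_1',\qquad a_i=\Omega^{-1/2}D_1(X_1'X_1)^{-1}x_i^{(1)}\in\R^q .
\end{gather*}
Then $\sum_ia_ia_i'=I_q$ and $\sum_ia_iM_{ij}=0$. A hat on any of these symbols means that $\hat\A$ replaces $\A$.

Let $\bar\beta$ be the least squares estimator on the model $\hat\A$. Write $r=y-X\bar\beta$ and $s^2=\|r\|^2/\hat\nu$. Our pivot is
\begin{equation}
R_n=s^{-1}\hat\Omega^{-1/2}D(\bar\beta-\beta).
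\end{equation}
Undefined expressions are set to zero. For the Lasso, the Karush--Kuhn--Tucker (KKT) conditions give
\[
\bar\beta_{\hat\A}=\hat\beta_{\hat\A}+\tfrac\lambda2(\hat X_1'\hat X_1)^{-1}\sgn(\hat\beta_{\hat\A}).
\]
Hence $\sqrt nD(\bar\beta-\beta)$ is exactly the bias corrected statistic of DCL. For the adaptive Lasso, $\bar\beta$ is likewise the bias corrected estimator. Under the strong oracle property, $\bar\beta=\hat\beta$ with high probability.

Each scheme below forms $y^*=X\bar\beta+\epsilon^*$ and recomputes $\hat\A,\bar\beta,s,\hat\Omega$ from $y^*$. Call the results $\A^*,\bar\beta^*,s^*,\Omega^*$, and put
\begin{equation}\label{e:Rstar}
R_n^*=(s^*)^{-1}(\Omega^*)^{-1/2}D(\bar\beta^*-\bar\beta).
\end{equation}

\subsection{Residual Bootstrap}
Here the $\epsilon_i^*$ are drawn with replacement from the centered residuals $r_i-\bar r$.

\subsection{Perturbation Bootstrap}
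Here $\epsilon_i^*=r_iw_i$. The $w_i$ are iid, independent of the data, and satisfy $\E w_1=0$ and $\E w_1^2=\E w_1^3=1$. In the notation of DCL, $w_i=G_i^*/\mu_{G^*}-1$. Since the conditional variances are unequal, for this scheme $R_n^*$ denotes the right side of \eqref{e:Rstar} multiplied by $\tilde s\,\tilde\Gamma^{-1/2}$, where
\[
\tilde\Gamma=\sum_i\hat a_i\hat a_i'r_i^2,\qquad \tilde s^2=\hat\nu^{-1}\sum_i\hat M_{ii}r_i^2 .
\]

\subsection{Calibrated Bootstrap}
Estimate the skewness $\gamma=\E\epsilon_1^3/(\E\epsilon_1^2)^{3/2}$ by
\[
\hat\gamma=\frac1{s^3\hat L}\sum_i\big(r_i^3-3s^2\hat M_{ii}r_i\big)\quad\text{if }\hat L\ge1,\qquad \hat\gamma=0\quad\text{otherwise}.
\]
The linear term keeps the variance of the sum of order $L$ even when $L$ is much smaller than $n$. The $\epsilon_i^*$ are iid copies of $s(Z+U)/\sqrt2$. Here $Z$ is standard normal, and $U$ is an independent mean zero variable supported on the two roots of $u^2-2^{3/2}\hat\gamma u-1$. Thus $\epsilon_1^*$ has variance $s^2$ and skewness $\hat\gamma$.

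\section{Assumptions}
Probability given the data is written $\Pb_*$. Put
\[
\pi_n=\Pb(\hat\A\ne\A),\qquad \pi_n^*=\Pb_*(\A^*\ne\hat\A),\qquad \alpha_i=1+\sqrt n\|a_i\| .
\]
Throughout, $X_1$ has rank $p_0<n$ and $D_1$ has rank $q$. The design, $D$, $\beta$ and the law of $\epsilon_1$ may all change with $n$. Our bounds are therefore uniform over classes on which the assumptions hold uniformly.
\begin{enumerate}[leftmargin=4em]
\item[(A.1)] $p_0\le(1-\delta)n$ for some fixed $\delta>0$.
\item[(A.2)] $\sum_i\alpha_i^6=O(n)$.
\item[(A.3)] $\E\epsilon_1=0$, $\E\epsilon_1^2=\sigma^2$ with $\sigma>0$ fixed, and $\E\epsilon_1^6=O(1)$.
\item[(A.4)] $\sup_n\sup_{|\theta|\ge\theta_0}|\E e^{\ii\theta\epsilon_1}|<1$ for every $\theta_0>0$.
\item[(A.4)$'$] $\sup_n\sup_{\theta_0\le|\theta|\le\theta_1}|\E e^{\ii\theta\epsilon_1}|<1$ for all $0<\theta_0<\theta_1<\infty$.
\item[(A.5)] (Perturbation bootstrap only.) The law of $w_1$ is fixed, has six moments, and satisfies whichever of (A.4) and (A.4)$'$ is assumed for $\epsilon_1$.
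\item[(A.6)] $\pi_n=O(n^{-1})$ and $\pi_n^*=O_p(n^{-1})$.
\item[(A.6)$'$] $\pi_n=o(n^{-1/2})$ and $\pi_n^*=o_p(n^{-1/2})$.
\end{enumerate}
We write (A) for the unprimed list, and (A)$'$ for the weaker list that uses (A.4)$'$ and (A.6)$'$.

Condition (A.2) prevents a few observations from dominating the estimate of $D\beta$. DCL assume it with exponent eight. Nothing is required of the leverages or of the eigenvalues of $X_1'X_1$. For a fixed error law, (A.4) is Cram\'er's condition and (A.4)$'$ says that the law is nonlattice. Lattice errors can give $R_n$ atoms of size $n^{-1/2}$.

The penalty enters only through (A.6) or (A.6)$'$. The latter is implied by the selection hypothesis of Theorem 5 of DCL. For the Lasso we verify (A.6) in Theorem \ref{t:lasso}. One may also hold the selected model fixed during resampling, in which case $\pi_n^*=0$.

\section{Rate of Normal Approximation}
Let $\mathcal C_q$ be the class of convex Borel subsets of $\R^q$, and put
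\[
d(P,Q)=\sup_{B\in\mathcal C_q}|P(B)-Q(B)| .
\]
Write $\Law$ for a law and $\Law_*$ for a law under $\Pb_*$. Let $\Phi$ be the standard normal law on $\R^q$ and $\phi$ its density. Let $\Pi_n$ be the signed measure with density
\[
\phi(x)\Big[\frac16\sum_i\big\{(a_i'x)^3-3\|a_i\|^2a_i'x\big\}+\frac{q+1-\|x\|^2}{2\nu}\sum_iM_{ii}\,a_i'x\Big],
\]
and set $\omega_n=\sup_{B\in\mathcal C_q}|\Pi_n(B)|$. Under (A.1) and (A.2), $\omega_n=O(n^{-1/2})$.

\begin{theo}\label{t:edge}
Suppose that (A.1)--(A.4) hold and $\pi_n=O(n^{-1})$. Then
\[
d\big(\Law(R_n),\,\Phi+\gamma\Pi_n\big)=O(n^{-1}).
\]
Under (A.1)--(A.3), (A.4)$'$ and $\pi_n=o(n^{-1/2})$, the distance is $o(n^{-1/2})$.
\end{theo}

Up to these remainders, the normal approximation has error $|\gamma|\omega_n$, even when $p_0$ is proportional to $n$. As $\Pi_n$ does not involve the error law, improving on the normal approximation amounts to estimating $\gamma$.

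\section{Bootstrap and its Optimal Higher Order Properties}
For each scheme let $\Delta_n=d(\Law_*(R_n^*),\Law(R_n))$. Put $\bar L=\max(1,L)$. We give the upper bounds first, then the lower bounds, and then the results specific to the Lasso.

\subsection{Upper Bounds}
\begin{theo}\label{t:boot}
Let $p_0=o(n)$. Under (A)$'$, the residual and the perturbation bootstrap both satisfy $\Delta_n=o_p(n^{-1/2})$. Under (A),
\[
\Delta_n=\begin{cases}O_p(n^{-1}+p_0n^{-3/2})&\text{for the residual bootstrap},\\
O_p(n^{-1}+\bar Hn^{-1/2})&\text{for the perturbation bootstrap},\end{cases}
\]
where $\bar H=n^{-1}\sum_i\alpha_i^3H_{ii}=O(\sqrt{p_0/n})$.
\end{theo}

If $\max_i\alpha_i=O(1)$ or $\max_iH_{ii}=O(p_0/n)$, then $\bar H=O(p_0/n)$ and the two rates agree.

\begin{theo}\label{t:cal}
Under (A), the calibrated bootstrap satisfies
\begin{equation}\label{e:cal}
\Delta_n=O_p\big(n^{-1}+\omega_n\bar L^{-1/2}\big).
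\end{equation}
Every design has $L\ge\frac38(n-2p_0)$, and consequently
\[
\Delta_n=O_p\big(\{n\max(1,n-2p_0)\}^{-1/2}\big).
\]
Under (A)$'$, $\Delta_n=o_p(n^{-1/2})$ whenever $L\to\infty$, in particular whenever $n-2p_0\to\infty$.
\end{theo}

\begin{remark}
Particular designs allow $p_0>n/2$. If $\max_{i\ne j}|M_{ij}|\to0$, then $L\ge\nu^3/n^2-o(n)$. In that case \eqref{e:cal} is $O_p(n^{-1})$ throughout the range (A.1).
\end{remark}

\subsection{Lower Bounds}
Lemma \ref{l:family} below constructs error laws $F_g$, $|g|\le g_0$, with variance one and skewness $g$. They satisfy (A.3) and (A.4) uniformly. Let $\Theta_n$ be a set of vectors with support $\A$ whose active parts fill a coordinate cube of side $B_n$. We assume that
\begin{equation}\label{e:cube}
B_n^2/\tr\{(X_1'X_1)^{-1}\}\to\infty,\qquad \sup_{\beta\in\Theta_n,\,|g|\le g_0}\pi_n=O(n^{-1}).
\end{equation}
The estimators in this subsection are arbitrary. They may use knowledge of $\A$, $\Theta_n$ and the family $\{F_g\}$.

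\begin{theo}\label{t:low}
Assume (A.1), (A.2) and \eqref{e:cube}. There are $c,C>0$ such that, for all large $n$ and every estimator $\hat P$ of $\Law(R_n)$,
\[
\sup_{\beta\in\Theta_n,\,|g|\le g_0}\Pb_{\beta,g}\Big(d\big(\hat P,\Law_{\beta,g}(R_n)\big)\ge c\,\omega_n\bar L^{-1/2}-Cn^{-1}\Big)\ge c .
\]
If $\liminf\sqrt n\,\omega_n>0$, this holds with the threshold $c(n^{-1}+\omega_n\bar L^{-1/2})$.
\end{theo}

So \eqref{e:cal} is optimal design by design. Under our assumptions, uniform second order correctness is possible if and only if $n\omega_n^2/\bar L\to0$, and the calibrated bootstrap then achieves it.

The least favourable designs are of the type considered by Neyman and Scott (1948). Split the observations into $p_0$ groups. If $p_0\le n/2$, take $p_0-1$ pairs and one group of size $n-2p_0+2$. If $p_0>n/2$, take $n-p_0$ pairs and $2p_0-n$ singletons. Let the columns of $X_1$ span the group indicators, with $X_1'X_1=nI$ and first column $(1,\dots,1)'$. Let $D\beta$ be the coefficient of that column. We call this the \emph{replicated design}. It has $q=1$ and $a_i=n^{-1/2}$, so (A.2) holds.

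\begin{theo}\label{t:rep}
Consider the replicated design.
\begin{enumerate}[label=(\alph*)]
\item Under (A), the residual and the perturbation bootstrap both satisfy
\[
\Delta_n\ge\frac{|\gamma|\,p_0}{12\sqrt{2\pi}\,n^{3/2}}-O_p(n^{-1}).
\]
\item Let $1\le p_0<n$ be arbitrary and assume \eqref{e:cube}. There is $c>0$ such that, for all large $n$ and every real valued estimator $\hat P$,
\[
\sup_{\beta\in\Theta_n,\,|g|\le g_0}\Pb_{\beta,g}\Big(|\hat P-\Pb_{\beta,g}(R_n\le0)|\ge c\{n\max(1,n-2p_0)\}^{-1/2}\Big)\ge c .
\]
\end{enumerate}
\end{theo}

\begin{remark}
By Theorems \ref{t:boot}, \ref{t:cal} and \ref{t:rep}, the two usual bootstraps are second order correct over all designs satisfying (A.2) exactly when $p_0=o(n)$. Some method is so exactly when $n-2p_0\to\infty$. The event $\{R_n\le0\}$ does not depend on the positive factor used to studentize, so another choice of that factor cannot remove the obstruction.
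\end{remark}

\subsection{The Lasso}
Put $\zeta=(X_1'X_1)^{-1}\sgn(\beta_\A)$. Let $v_j$, $j\in\A$, be the columns of $X_1(X_1'X_1)^{-1}$. For $v\in\R^n$ define
\[
\mathcal N(v)=\|v\|\sqrt{\log(np)}+n^{1/3}\|v\|_\infty\log(np).
\]
We use the following conditions, with $\eta\in(0,1)$ fixed.
\begin{enumerate}[leftmargin=4em]
\item[(L.1)] $|(X^j)'X_1\zeta|\le1-\eta$ for $j\notin\A$.
\item[(L.2)] $\lambda\ge K_0\,\mathcal N(MX^j)$ for $j\notin\A$.
\item[(L.3)] $|\beta_j|\ge\lambda|\zeta_j|+K_0\,\mathcal N(v_j)$ for $j\in\A$.
\end{enumerate}

\begin{theo}\label{t:lasso}
There is $K_0=K_0(\sigma,\eta)$ such that (A.3) and (L.1)--(L.3) imply $\pi_n=O(n^{-1})$ for the Lasso. If also (A.1) holds and $\E w_1^6<\infty$, then $\pi_n^*=O_p(n^{-1})$ for all three schemes.
\end{theo}

\begin{remark}
Condition (L.1) is the irrepresentable condition of Zhao and Yu (2006). Suppose that the vectors $MX^j$ and $nv_j$ have bounded empirical eighth moments, as in DCL, and that $\log p=O(n^{1/12})$. Then (L.2) and (L.3) follow from
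\[
\lambda\ge K\sqrt{n\log(np)},\qquad |\beta_j|\ge\lambda|\zeta_j|+K\sqrt{\log(np)/n},
\]
with $K$ large. In the replicated design with $p=p_0$, the conditions hold for large $n$ as soon as $\lambda\le n/2$ and $\min_j|\beta_j|\ge1$. Thus the lower bounds apply to the Lasso for every $p_0$.
\end{remark}

Finally consider the residual bootstrap as DCL define it. The $\epsilon_i^*$ are drawn from the centered Lasso residuals, whose empirical variance is $\hat\sigma^2$. The Lasso estimator $\hat\beta^*$ is computed from $X\hat\beta+\epsilon^*$, and the pivots are
\[
\breve R_n=\frac{\sqrt nD(\bar\beta-\beta)}{\hat\sigma},\qquad
\breve R_n^*=\frac{\sqrt nD\{(\hat\beta^*-\hat\beta)+(\bar\beta-\hat\beta)\}}{(n^{-1}\sum_i\epsilon_i^{*2})^{1/2}} .
\]
Shrinkage adds the vector $u=\lambda X_1\zeta/2$ to the residuals. Put $V_n=n^{-1}\sum_i(u_i-\bar u)^2$.

\begin{theo}\label{t:dcl}
Assume (A.2), (A.3), (A.4)$'$ and (L.1)--(L.3). Let $p_0=o(n)$, $V_n\to0$ and $\sum_iu_i^6=O(n)$. Then, for some $c,C>0$,
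\[
c\Big|\frac{V_n}{\sigma^2}-\frac{p_0}n\Big|-o_p(n^{-1/2})\le d\big(\Law_*(\breve R_n^*),\Law(\breve R_n)\big)\le C\Big|\frac{V_n}{\sigma^2}-\frac{p_0}n\Big|+o_p(n^{-1/2}).
\]
\end{theo}

If $X_1'X_1=nI$ and the columns are centered, then $V_n=\lambda^2p_0/(4n^2)$. For $\lambda\asymp\sqrt{n\log n}$, and under the hypotheses of the theorem, this procedure is second order correct if and only if $p_0=o(\sqrt n/\log n)$.

\begin{remark}
Our results keep $q$ fixed and rely on VSC and on iid errors. We do not claim that six moments are the minimum for second order correctness. Our perturbation pivot is studentized differently from that of DCL, and we do not treat their symmetric intervals.
\end{remark}

\section{Proofs}
\subsection{Notations}
The symbol $\|\cdot\|$ is the Euclidean or operator norm. For finite $k$, $\|\cdot\|_k$ is the $L^k$ norm of a random variable. We write $\langle t\rangle=1+\|t\|$, $\mu_3=\E\epsilon_1^3$, and $\TV$ for total variation distance. Positive constants $c,C$ may change from line to line.

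Besides the inequalities of Rosenthal, Hoeffding and Bernstein, we use three standard facts. Let $z_1,\dots,z_n$ be independent and $k\ge2$. If the $z_i$ are centered, then by Whittle (1960)
\begin{equation}\label{e:whittle}
\Big\|\sum_iv_iz_i\Big\|_k^2\le C_k\sum_iv_i^2\|z_i\|_k^2,\qquad
\Big\|\sum_{i\ne j}Q_{ij}z_iz_j\Big\|_k^2\le C_k\max_i\|z_i\|_{2k}^4\sum_{i\ne j}Q_{ij}^2 .
\end{equation}
If $W$ is a function of $z$, and $W^{(i)}$ is its value after $z_i$ is replaced by an independent copy, then by Theorem 2 of Boucheron et al.\ (2005)
\begin{equation}\label{e:es}
\|W-\E W\|_k^2\le C_k\Big\|\sum_i(W-W^{(i)})^2\Big\|_{k/2}.
\end{equation}
If $|z_i|\le b$ and $f$ is convex and $1$-Lipschitz, then by Theorem 6.10 of Boucheron, Lugosi and Massart (2013)
\begin{equation}\label{e:tal}
\Pb\big(f(z)>\E f(z)+2bx\big)\le e^{-x^2/2},\qquad x>0 .
\end{equation}

\subsection{Preliminary Lemmas}
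\begin{lem}\label{l:block}
Let $z_1,\dots,z_n$ be independent and bounded, and let $\chi_j$ be functions of modulus one. Let $P$ be a polynomial of degree at most $k$, and let $I_0,\dots,I_k$ be disjoint index sets. Then
\[
\Big|\E\, P(z)\prod_j\chi_j(z_j)\Big|\le2^{k+1}\,\E|P(z)|\,\max_l\prod_{j\in I_l}|\E\chi_j(z_j)| .
\]
\end{lem}
\begin{proof}
Let $\E_l$ integrate out the variables in $I_l$. Every monomial of $P$ misses some $I_l$, so $\prod_l(1-\E_l)P=0$. Hence $P$ is a signed sum of fewer than $2^{k+1}$ functions, each of $L^1$ norm at most $\E|P|$ and each free of the variables of some $I_l$. Apply independence to each of them.
\end{proof}

The next lemma is the core of the paper. Conditioning on all but a small block of variables is a familiar device for symmetric statistics; see Bentkus, G\"otze and van Zwet (1997). Step 4 adapts the smoothing argument of Bhattacharya and Rao (1986, Section 11). We smooth by a random dilation as well as a random shift. This avoids both a logarithmic loss and a Cram\'er condition on the squares.

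\begin{lem}\label{l:edge}
Let $e_1,\dots,e_n$ be independent and centered, with variances $\sigma_i^2$. Let $a_i\in\R^q$, $l\in\R^n$, $1\le\tau\le\sqrt n$, and let $Q$ be symmetric. Put $\alpha_i=1+\sqrt n\|a_i\|$ and $b_i=1+\|e_i\|_6$. Assume that
\begin{gather}
\sum_i\sigma_i^2a_ia_i'=I_q,\qquad\sum_i\alpha_i^6b_i^6\le Kn,\qquad\|Q\|\le K,\qquad\sum_il_i^2b_i^2\le Kn,\label{e:E1}\\
1-|\E e^{\ii\theta e_i/\sigma_i}|^2\ge c_0\min(\theta^2,1)\quad\text{whenever }|\theta|\le\tau,\ \sigma_i>0.\label{e:E2}
\end{gather}
Put $S=\sum_ia_ie_i$ and $W=n^{-1}(e'Qe-\E e'Qe+l'e)$. Let $\Psi$ have density
\[
\phi(x)\Big[1+\frac16\sum_i\E e_i^3\big\{(a_i'x)^3-3\|a_i\|^2a_i'x\big\}+\frac12(\bm c'x)(q+1-\|x\|^2)\Big],
\]
where $\bm c=n^{-1}\sum_ia_i(Q_{ii}\E e_i^3+l_i\sigma_i^2)$. Then, however the ratio is defined on $\{W\le-1\}$,
\[
d\big(\Law(S/\sqrt{1+W}),\Psi\big)\le\frac{C_1(q,K)}{\tau\sqrt n}+\frac{C_2(q,K,c_0)}n .
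\]
\end{lem}
\begin{proof}
By enlarging $C_2$ we may assume that $n$ is large. Put $\Lambda=n^{1/100}$. A quantity is called negligible if it is $O(n^{-k})$ for every $k$, with constants depending only on $k,q,K,c_0$. By \eqref{e:E1}, $\|a_i\|b_i\le Cn^{-1/3}$, and both $\|\bm c\|$ and $\sum_i\|a_i\|^3b_i^3$ are $O(n^{-1/2})$.

\medskip\noindent\emph{Step 1: preparations.}
Put $\bar e_i=e_i\mathbf 1(|e_i|\le n^{1/3})$. Then $\Pb(\bar e\ne e)\le K/n$. The cumulants $\bar\kappa_{k,i}$ of $\bar e_i$ and $\kappa_{k,i}$ of $e_i$ satisfy
\begin{equation}\label{e:cum}
|\bar\kappa_{k,i}-\kappa_{k,i}|\le Cb_i^6n^{(k-6)/3},\qquad k=1,2,3 .
\end{equation}
From now on $S$ and $W$ are evaluated at $\bar e$, with the constant $\E e'Qe$ unchanged. By \eqref{e:cum}, $\sum_i|\E\bar e_i|=O(n^{-2/3})$, and $\E S$ and $\E W$ are $O(n^{-1})$. We claim that, for every $k$,
\begin{equation}\label{e:mom}
\|S\|_k\le C_k,\qquad\|W\|_k\le C_kn^{-1/6},\qquad\|W\|_3\le Cn^{-1/2}.
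\end{equation}
The first bound is Rosenthal's inequality, since $\|a_i\bar e_i\|\le C$. For the others, let $d_i$ be the difference between $\bar e_i$ and an independent copy. Then
\[
\mathcal V:=\sum_i(W-W^{(i)})^2\le Cn^{-2}\sum_id_i^2\{(Q\bar e)_i^2+l_i^2+d_i^2\}.
\]
We have $d_i^2\le4n^{2/3}$, and $\|\sum_i\bar e_i^2\|_k\le C_kn$ by Rosenthal's inequality. Hence $\|\mathcal V\|_k\le C_kn^{-1/3}$. H\"older's inequality and \eqref{e:whittle} also give
\[
\|\mathcal V\|_{3/2}\le Cn^{-2}\sum_ib_i^2\Big(\sum_jQ_{ij}^2b_j^2+l_i^2+b_i^2\Big)\le C/n,
\]
because $\sum_{i,j}Q_{ij}^2b_i^2b_j^2\le K^2\sum_ib_i^4$. Now \eqref{e:es} proves \eqref{e:mom}.

Fix a smooth $\rho:\R\to[\frac12,2]$ with bounded derivatives of all orders and $\rho(w)=(1+w)^{-1/2}$ for $|w|\le\frac12$. Since $\Pb(|W|>\frac12)\le C/n$, it suffices to treat $T=\rho(W)S$.

Let $K_1=(4K)^{1/4}$. For $t\in\R^q\setminus\{0\}$ define
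\[
\G_t=\big\{i:\ \alpha_ib_i\le K_1,\ \ \sqrt n\,\sigma_i|t'a_i|\ge\|t\|/2,\ \ |l_i|\le n^{1/3}\big\}.
\]
In the sum $\sum_i\sigma_i^2(t'a_i)^2=\|t\|^2$, the indices violating the first condition contribute at most $\|t\|^2/4$. So do those violating the second. Each other index contributes at most $K_1^2\|t\|^2/n$. Only $O(n^{1/3})$ indices violate the third condition. Thus $|\G_t|\ge cn$. For $i\in\G_t$, both $\sigma_i$ and $\sqrt n|t'a_i|/\|t\|$ lie in $[(2K_1)^{-1},K_1]$.

\medskip\noindent\emph{Step 2: low frequencies.}
Let $\varphi(t)=\E e^{\ii t'T}$ and $\mathcal D=t\cdot\nabla_t$. The Fourier transform of $\Psi$ is
\[
\hat\Psi(t)=e^{-t't/2}\Big\{1+\frac16\sum_i(\ii t'a_i)^3\E e_i^3\Big\}-\frac12\mathcal D\big(\ii\bm c't\,e^{-t't/2}\big).
\]
We show that, for every derivative $\partial$ of order between $0$ and $q+1$,
\begin{equation}\label{e:lowf}
\int_{\|t\|\le6\Lambda}|\partial(\varphi-\hat\Psi)(t)|\,dt\le C/n .
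\end{equation}
Taylor expansion in $W$ gives
\[
e^{\ii t'T}=\sum_{k<N}W^kP_k(\ii t'S)e^{\ii t'S}+\text{remainder},
\]
where $P_k$ is a polynomial of degree $k$, $P_0=1$ and $P_1(x)=-x/2$. After applying $\partial$, the remainder is at most $C|W|^N\langle S\rangle^{N+q+1}\langle t\rangle^N$. Its mean is $O((\Lambda n^{-1/6})^N)$, so it contributes $O(n^{-1})$ to \eqref{e:lowf} for a suitable $N=N(q)$.

Let $2\le k<N$. For $i\in\G_t$ and $\|t\|\le6\Lambda$, Taylor's formula gives $|\E e^{\ii t'a_i\bar e_i}|\le1-c\|t\|^2/n$. By \eqref{e:mom},
\[
\E|W|^k\langle S\rangle^j\le\|W\|_3^2\,\big\||W|^{k-2}\langle S\rangle^j\big\|_3\le C/n .
\]
Split $\G_t$ into a bounded number of nearly equal blocks and apply Lemma \ref{l:block}. It follows that $\partial$ of the $k$th term has expectation $O(n^{-1}e^{-c\|t\|^2})$.

The terms $k=0,1$ have expectation $\varphi_0-\frac12\mathcal D\varphi_1$, where $\varphi_k(t)=\E W^ke^{\ii t'S}$. These functions are entire. Take complex $t$ with $\|t\|\le7\Lambda$ and $\|\operatorname{Im}t\|\le1$, and put $t_i=t'a_i$. Then $\max_i|t_i|b_i\to0$ and $|e^{\ii t_i\bar e_i}|\le C$. So the cumulant generating function of $\bar e_i$ has fourth derivative $O(b_i^4)$ on the segment $[0,\ii t_i]$. By \eqref{e:cum} and $\sum_i|t_i|^4b_i^4\le K\|t\|^4/n$,
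\begin{equation}\label{e:phi0}
\varphi_0(t)=e^{-t't/2}\Big\{1+\frac16\sum_i(\ii t_i)^3\E e_i^3+O(\langle t\rangle^6/n)\Big\}.
\end{equation}
The first two derivatives of the same generating function at $\ii t_i$ are
\[
m_{1,i}=\bar\kappa_{1,i}+\ii t_i\bar\kappa_{2,i}+O(|t_i|^2b_i^3),\qquad m_{2,i}=\bar\kappa_{2,i}+\ii t_i\bar\kappa_{3,i}+O(|t_i|^2b_i^4).
\]
By independence,
\[
n\varphi_1/\varphi_0=\sum_iQ_{ii}(m_{2,i}-\sigma_i^2)+m_1'Qm_1+l'm_1 .
\]
The quantities $\|m_1\|^2$, $\sum_i|t_i|^2b_i^4$ and $\sum_i|l_i||t_i|^2b_i^3$ are $O(\langle t\rangle^2)$. With \eqref{e:cum}, the right side is therefore $\ii n\bm c't+O(\langle t\rangle^2)$. Hence
\begin{equation}\label{e:phi1}
\varphi_1(t)=e^{-t't/2}\{\ii\bm c't+O(\langle t\rangle^4/n)\}.
\end{equation}
By Cauchy's estimates, derivatives of any fixed order of the errors in \eqref{e:phi0} and \eqref{e:phi1} are $O(n^{-1}e^{-c\|t\|^2})$ for real $\|t\|\le6\Lambda$. This proves \eqref{e:lowf}.

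\medskip\noindent\emph{Step 3: high frequencies.}
Let $Z_0$ be an independent real variable whose characteristic function $\chi_0$ is infinitely differentiable and vanishes outside $[-1,1]$. All its moments are finite. Put
\[
h=\max\{4K_1^2/(\tau\sqrt n),\,K_3/n\},
\]
where $K_3=K_3(q,K,c_0)\ge1$ is chosen below. We claim that
\begin{equation}\label{e:highf}
\E e^{\ii(1+hZ_0)t'T}=\E\big[e^{\ii t'T}\chi_0(ht'T)\big]\quad\text{is negligible for }2\Lambda\le\|t\|\le1/h .
\end{equation}

If $\tilde e_i$ is an independent copy of $e_i$, then $1-|\E e^{\ii\theta e_i}|^2=\E\{1-\cos\theta(e_i-\tilde e_i)\}$. For $i\in\G_t$, the event $\max(|e_i|,|\tilde e_i|)>K_2$ contributes at most $CK_2^{-4}\min(\theta^2,1)$ to this mean. By \eqref{e:E2} we can therefore fix $K_2$ such that, for $i\in\G_t$, we have $\Pb(|e_i|\le K_2)\ge\frac34$ and
\begin{equation}\label{e:cond}
1-\big|\E(e^{\ii\theta e_i}\mid|e_i|\le K_2)\big|^2\ge c\min(\theta^2,1),\qquad|\theta|\le\tau/K_1 .
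\end{equation}

Put $\vartheta=\min(1,\|t\|/\sqrt n)$, $m=\lceil\Lambda/\vartheta^2\rceil$ and $x=\sqrt{m/n}$. Treating the cases $\|t\|\le\sqrt n$ and $\sqrt n<\|t\|\le n$ separately, we find
\begin{equation}\label{e:x}
x\le\Lambda^{-1/2},\qquad\|t\|x^2(n^{-1/10}+x)\le2\Lambda^{-1/2}.
\end{equation}
Since $\sum_{i,j}Q_{ij}^2\le K^2n$, averaging over subsets yields $I\subset\G_t$ with $|I|=m$ and $\sum_{i\ne j\in I}Q_{ij}^2\le Cm^2/n$.

Let $I_1=\{i\in I:|e_i|\le K_2\}$, and let $\mathcal F$ be generated by $I_1$ and $(e_i)_{i\notin I_1}$. Put $e^0=\E(\bar e\mid\mathcal F)$ and $z=\bar e-e^0$. Given $\mathcal F$, the $z_i$ are independent, centered, bounded by $2K_2$, and zero outside $I_1$. Let $S_0,W_0,T_0$ be the values of $S,W,T$ at $e^0$, and put $v=2Qe^0+l$. By \eqref{e:whittle}, $\|(Q\bar e)_i\|_k\le C_kn^{1/3}$. This bound, \eqref{e:mom}, and the inequalities of Jensen and Hoeffding show that, outside an $\mathcal F$-event of negligible probability,
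\[
|I_1|\ge m/2,\qquad\|S_0\|\le\Lambda^{1/4},\qquad\max_{i\in I}|v_i|\le n^{2/5}.
\]
For the rest of this step we condition on such an outcome. As $W-W_0=n^{-1}(v'z+z'Qz)$ and $|z'Qz|\le Cm$, \eqref{e:whittle} gives
\begin{equation}\label{e:inc}
\|S-S_0\|_k\le C_kx,\qquad\|W-W_0\|_k\le C_kx(n^{-1/10}+x),\qquad\|T-T_0\|_k\le C_k\Lambda^{-1/4}.
\end{equation}

If $|t'T_0|>2/h$, then $\chi_0(ht'T)=0$ unless $\|T-T_0\|\ge1$, and this event has negligible probability. So assume $|t'T_0|\le2/h$, whence $|t'S_0|\le4/h$. The event $|hZ_0|>\frac12$ has negligible probability too. It remains to bound $\E e^{\ii\tilde t'T}$ for $\tilde t=\varsigma t$ with $\varsigma\in[\frac12,\frac32]$. Let $\dot\rho$ be the derivative of $\rho$, and put $\kappa=n^{-1}\dot\rho(W_0)\,\tilde t'S_0$. Then
\[
\tilde t'T=\tilde t'T_0+\sum_{i\in I_1}(\theta_iz_i+\kappa Q_{ii}z_i^2)+Y,\qquad\theta_i=\rho(W_0)\,\tilde t'a_i+\kappa v_i,
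\]
where
\begin{align*}
Y={}&\kappa\sum_{i\ne j}Q_{ij}z_iz_j+\tilde t'(S-S_0)\{\rho(W)-\rho(W_0)\}\\
&+\tilde t'S_0\{\rho(W)-\rho(W_0)-\dot\rho(W_0)(W-W_0)\}.
\end{align*}
We have $|\kappa|\le C\min\{K_3^{-1},\|t\|\Lambda^{1/4}/n\}$, with $C$ free of $K_3$. Thus $|\kappa|\le C\vartheta/K_3$ and $\kappa v_i=o(\|t\|/\sqrt n)$. It follows that
\[
\frac{\|t\|}{9K_1\sqrt n}\le|\theta_i|\le\frac{4K_1\|t\|}{\sqrt n}\le\frac\tau{K_1}.
\]
By \eqref{e:cond}, $e^{\ii\theta_iz_i}$ has standard deviation at least $c\vartheta$. It differs from $\chi_i=\exp\{\ii(\theta_iz_i+\kappa Q_{ii}z_i^2)\}$ by at most $C\vartheta/K_3$. Choose $K_3$ so large that $\chi_i$ has standard deviation at least $c\vartheta/2$. Then $|\E\chi_i|\le\exp(-c^2\vartheta^2/8)$ for $i\in I_1$.

Fix any $N\ge2$. In $Y$, replace $\rho(W)$ by its Taylor polynomial of degree $N$ at $W_0$, and call the result $Y_N$. By \eqref{e:whittle} and the choice of $I$, the first term of $Y$ has $L^k$ norm $O(\Lambda^{1/4}\|t\|x^2n^{-1/2})$. Together with \eqref{e:x} and \eqref{e:inc}, this gives
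\[
\|Y_N\|_k\le C\Lambda^{-1/4},\qquad\E|Y-Y_N|\le Cn\Lambda^{-N/4}.
\]
So $P=\sum_{k<N}(\ii Y_N)^k/k!$ is a polynomial in $z$, of degree bounded in terms of $N$, with $\E|P|\le C$ and $\E|e^{\ii Y}-P|\le Cn\Lambda^{-N/4}$. Split $I_1$ into nearly equal blocks. Since $m\vartheta^2\ge\Lambda$, Lemma \ref{l:block} gives
\[
|\E e^{\ii\tilde t'T}|\le C_N\big(e^{-c_N\Lambda}+n\Lambda^{-N/4}\big).
\]
As $N$ is arbitrary, \eqref{e:highf} follows.

\medskip\noindent\emph{Step 4: smoothing.}
Let $Z_1\in\R^q$ be independent of everything else, with an infinitely differentiable characteristic function supported in the unit ball. Put $Z=(Z_0,Z_1)$ and $A_z(x)=(1+hz_0)x+hz_1$. Define
\[
\Xi=\Law(T)-\Psi,\qquad\tilde\Xi(B)=\E\,\Xi(A_Z^{-1}B).
\]
The Fourier transform of $\tilde\Xi$ is $\E e^{\ii ht'Z_1}\cdot\E(\varphi-\hat\Psi)((1+hZ_0)t)$. It vanishes for $\|t\|>1/h$. Split it by a smooth cutoff, a fixed function of $t/\Lambda$, which equals one for $\|t\|\le2\Lambda$ and zero for $\|t\|\ge4\Lambda$. The event $|hZ_0|>\frac12$ contributes negligibly, because $\varphi$ and $\hat\Psi$ have bounded derivatives. By \eqref{e:lowf}, the inverse transform of the inner part is $O(n^{-1}\langle x\rangle^{-q-1})$. By \eqref{e:highf}, that of the outer part is uniformly negligible. By Markov's inequality, $|\tilde\Xi|$ has mass $O(n^{-1})$ outside the ball of radius $n$. Hence $\sup_B|\tilde\Xi(B)|\le C/n$.

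Choose $K_4=K_4(q)$ so that $\mathcal Z=\{|z_0|\le K_4,\|z_1\|\le K_4\}$ has probability $\varpi\ge\frac34$. For $B\in\mathcal C_q$ with closure $\bar B$ and interior $B^\circ$, put
\[
B^+=\bigcup_{z\in\mathcal Z}A_z\bar B,\qquad B^-=\bigcap_{z\in\mathcal Z}A_zB^\circ .
\]
Both sets belong to $\mathcal C_q$. For $z\in\mathcal Z$ we have $A_z^{-1}B^-\subset B\subset A_z^{-1}B^+$, and these three sets differ only within
\[
\{x:\operatorname{dist}(x,\partial B)\le4K_4h\langle x\rangle\}.
\]
For $k\ge1$, the part of the $\varepsilon$-neighbourhood of $\partial B$ inside a ball of radius $k$ has volume at most $C_q\varepsilon(k+\varepsilon)^{q-1}$. Summing over shells shows that the displayed set has $|\Psi|$-measure at most $C(q,K)h$. Let $d_0=d(\Law(T),\Psi)$. Affine preimages of convex sets are convex, so
\[
\pm\tilde\Xi(B^\pm)\ge\varpi\{\pm\Xi(B)-C(q,K)h\}-(1-\varpi)d_0 .
\]
Taking the supremum over $B$ and both signs gives $d_0/2\le C/n+C(q,K)h$. This is the assertion.
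\end{proof}

From here on $r$ stands for $M\epsilon$. It equals the residual vector on $\{\hat\A=\A\}$.

\begin{lem}\label{l:res}
For every design,
\[
\max\{0,\tfrac38(n-2p_0)\}\le L\le n,\qquad 0\le1-\sum_jM_{ij}^3\le4H_{ii}.
\]
Under (A.3) the following also hold.
\begin{enumerate}[label=(\alph*)]
\item $\E r_i^2=\sigma^2M_{ii}$, $\E r_i^3=\mu_3\sum_jM_{ij}^3$ and $\E r_i^6\le C$.
\item $\Var(\sum_iv_ir_i^k)\le C\|v\|^2$ for $v\in\R^n$ and $k=1,2,3$.
\item $\sum_i(r_i^3-3\sigma^2M_{ii}r_i)$ has mean $\mu_3L$ and variance at most $CL$.
\end{enumerate}
\end{lem}
\begin{proof}
Since $M$ is a projection, $\sum_{j\ne i}M_{ij}^2=M_{ii}H_{ii}\le\frac14$. Hence
\[
M_{ii}^3-(M_{ii}H_{ii})^{3/2}\le\sum_jM_{ij}^3\le\sum_j|M_{ij}|^3\le1 .
\]
The left side is at least $1-4H_{ii}$. It is also at least $M_{ii}^3-\frac18\ge\frac34(M_{ii}-\frac12)$. Summing over $i$ gives $L\ge\frac38(n-2p_0)$.

Part (a) follows from independence and \eqref{e:whittle}. Part (b) is clear for $k=1$. For $k=2$ it holds because $M\diag(v)M$ has Frobenius norm at most $\|v\|$. For the cubic case put $\mathcal T_{jkl}=\sum_iv_iM_{ij}M_{ik}M_{il}$. Then
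\begin{equation}\label{e:tensor}
\sum_{j,k,l}\mathcal T_{jkl}^2=\sum_{i,j}v_iv_jM_{ij}^3\le\|v\|^2 .
\end{equation}
For $v=(1,\dots,1)'$ this sum equals $L$, so $L\ge0$. Moreover
\begin{align*}
\sum_iv_i(r_i^3-3\sigma^2M_{ii}r_i)={}&\sum_{j,k,l\text{ distinct}}\mathcal T_{jkl}\epsilon_j\epsilon_k\epsilon_l+3\sum_{j\ne k}\mathcal T_{jjk}(\epsilon_j^2-\sigma^2)\epsilon_k\\
&+\sum_j\mathcal T_{jjj}(\epsilon_j^3-3\sigma^2\epsilon_j).
\end{align*}
Terms with different index sets are uncorrelated, so the variance is at most $C\sum\mathcal T_{jkl}^2$. This proves (c). Together with the case $k=1$, it proves (b) for $k=3$.
\end{proof}

When $p_0$ is large, $r_i$ is not close to $\epsilon_i$ on the scale $n^{-1/2}$. Condition \eqref{e:E2} for the residuals therefore needs a direct argument.

\begin{lem}\label{l:cramer}
Assume (A.1) and (A.3), and let $u\in\R^n$ be nonrandom with $\sum_iu_i^6=O(n)$. Take $\tau=\sqrt n$ under (A.4), or any fixed $\tau\ge1$ under (A.4)$'$. Then the standardized empirical law of the $r_i+u_i$ has sixth moment $O_p(1)$ and satisfies \eqref{e:E2} with $1/c_0=O_p(1)$.
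\end{lem}
\begin{proof}
Put $z=r+u$. By Lemma \ref{l:res}, the empirical variance of the $z_i$ is
\[
\sigma^2\nu/n+n^{-1}\sum_i(u_i-\bar u)^2+O_p(n^{-1/2}),
\]
and their empirical sixth moment is $O_p(1)$. By Taylor's formula, \eqref{e:E2} then holds on a fixed neighbourhood of zero with probability as close to one as we wish. So it suffices to show, for fixed $\theta_0,C>0$, that with probability tending to one
\begin{equation}\label{e:emp}
n^{-2}\sum_{i,j}\{1-\cos\theta(z_i-z_j)\}\ge c\qquad\text{for all }\theta_0\le\theta\le C\tau .
\end{equation}
The left side has Lipschitz constant $O_p(1)$ in $\theta$. We may thus restrict $\theta$ to a grid of mesh $1/n$.

The set $\G=\{i:M_{ii}\ge\delta/2\}$ has at least $\delta n/2$ elements. Let $k=\lceil\log^2n\rceil$. Draw $i_1,j_1,\dots,i_k,j_k$ uniformly from $\G$, independently of each other and of $\epsilon$. Put $d_l=z_{i_l}-z_{j_l}$. Since $\sum M_{ij}^2\le n$, with probability $1-O(k^2n^{-1/2})$ every entry of $M$ that links two different draws is at most $n^{-1/4}$ in modulus. The drawn indices are then distinct. Fix such a draw.

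Let $\xi\in\{0,\pm1\}^k$. If $\xi_l\ne0$, the coefficient of $\epsilon_{i_l}$ in $\xi'd$ is $\xi_lM_{i_li_l}+O(kn^{-1/4})$, whose modulus lies in $[\delta/4,2]$. By (A.4) or (A.4)$'$, there is $c_1\in(0,\frac13)$ with
\[
|\E e^{\ii\theta\xi'd}|\le(1-3c_1)^{\#\{l:\xi_l\ne0\}} .
\]
Now $e^{-(1-\cos x)}\le\frac23+\frac16e^{\ii x}+\frac16e^{-\ii x}$ for real $x$. Expanding the product over $l$ gives
\[
\E\exp\Big\{-\sum_l(1-\cos\theta d_l)\Big\}\le(1-c_1)^k .
\]
So $k^{-1}\sum_l(1-\cos\theta d_l)\ge c_1/2$ except with probability $e^{-c_1k/2}$, and a union bound covers the grid.

Next condition on $\epsilon$ instead. By Hoeffding's inequality, the same average is within $c_1/4$ of $|\G|^{-2}\sum_{i,j\in\G}\{1-\cos\theta(z_i-z_j)\}$ except with probability $2e^{-ck}$. A second union bound over the grid proves \eqref{e:emp}.
\end{proof}

The last lemma changes the third cumulant of the errors and no other part of the log characteristic function. As in lower bounds for deconvolution (Fan, 1991), we perturb a density with polynomial tails.

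\begin{lem}\label{l:family}
There are $g_0>0$ and absolutely continuous laws $F_g$, $|g|\le g_0$, with mean zero, variance one and third moment $g$, which satisfy (A.3) and (A.4) uniformly and have the following property. Let $P_g$ be the law of $M\epsilon$ when the errors have law $F_g$. Then, for every design and $0\le g\le g_0$,
\[
\TV(P_g,P_{-g})\le Cg\sqrt L,\qquad 1-\TV(P_g,P_{-g})\ge\tfrac12e^{-Cng^2},
\]
with an absolute constant $C$.
\end{lem}
\begin{proof}
Convolve the density proportional to $(\sin x/x)^8$ with a normal density, and rescale to variance one. The result $f_0$ is symmetric, satisfies $f_0(x)\asymp(1+|x|)^{-8}$, and has a compactly supported characteristic function $\hat f_0$. Take a smooth, real, even, compactly supported $\chi$ equal to one on the support of $\hat f_0$. Let $k_g$ be the real Schwartz function with Fourier transform $\chi(t)e^{-\ii gt^3/6}$, and put $f_g=f_0*k_g$. Then
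\[
\hat f_g(t)=\hat f_0(t)e^{-\ii gt^3/6}.
\]
For any $k$ we have $|f_0*k|\le Cf_0\int|k(y)|(1+|y|)^8dy$. Hence, for $|g|\le1$,
\[
|f_g-f_0|\le C|g|f_0,\qquad|f_g^{(j)}|\le Cf_0\quad(j=1,2,3).
\]
For small $g_0$ it follows that $f_0/2\le f_g\le2f_0$. So $f_g$ is a density, and it satisfies (A.3) and (A.4) uniformly. Its moments can be read from $\hat f_g$. The Hellinger affinity of $f_g$ and $f_{-g}$ is at least $1-Cg^2$. Since $1-\TV$ is at least half the squared affinity, the second bound holds for the laws of $\epsilon$, and hence for those of $M\epsilon$.

For the first bound let $\bm f_g(x)=\prod_jf_g(x_j)$, take $\mathcal T$ as in \eqref{e:tensor} with $v=(1,\dots,1)'$, and put
\[
U_g=-\frac16\sum_{j,k,l}\mathcal T_{jkl}\,\frac{\partial_j\partial_k\partial_l\bm f_g}{\bm f_g}(\epsilon).
\]
Each ratio is a product, over the distinct indices among $j,k,l$, of independent, bounded, centered variables. Ratios with different index sets are thus uncorrelated, and $\E_gU_g^2\le CL$.

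If $t$ is in the range of $M$, then $\sum\mathcal T_{jkl}t_jt_kt_l=\sum_i(Mt)_i^3=\sum_it_i^3$. For such $t$, integration by parts gives
\[
\E_gU_ge^{\ii t'\epsilon}=-\frac\ii6\sum_it_i^3\ \E_ge^{\ii t'\epsilon}=\frac{\partial}{\partial g}\E_ge^{\ii t'\epsilon}.
\]
By uniqueness of Fourier transforms, for every Borel set $B$,
\[
P_g(B)-P_{-g}(B)=\int_{-g}^g\E_\theta\big[U_\theta\mathbf 1(M\epsilon\in B)\big]\,d\theta .
\]
The right side is at most $Cg\sqrt L$ in modulus.
\end{proof}

\subsection{Proof of Results}
\begin{proof}[Proof of Theorem \ref{t:edge}]
On $\{\hat\A=\A\}$,
\begin{equation}\label{e:ratio}
R_n=\Big(\sum_ia_i\epsilon_i\Big)\Big/\sqrt{\epsilon'M\epsilon/\nu}.
\end{equation}
Apply Lemma \ref{l:edge} with $e=\epsilon/\sigma$, $Q=nM/\nu$ and $l=0$. Then $\Psi=\Phi+\gamma\Pi_n$, and (A.1)--(A.3) give \eqref{e:E1}. Condition \eqref{e:E2} follows from (A.3) near zero and from (A.4) elsewhere, with $\tau=\sqrt n$. Under (A.4)$'$ it holds for each fixed $\tau$, with $c_0$ depending on $\tau$. Since $C_1$ does not depend on $c_0$, we may let $n\to\infty$ and then $\tau\to\infty$.
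\end{proof}

In the bootstrap proofs we work on $\{\hat\A=\A\}$. At a cost of $\pi_n^*$ we also assume $\A^*=\A$. Then \eqref{e:Rstar} is the ratio \eqref{e:ratio} with $\epsilon^*$ in place of $\epsilon$. We apply Lemma \ref{l:edge} conditionally, with $K=O_p(1)$ and $1/c_0=O_p(1)$, where $K$ does not depend on $\tau$. Let $\mathcal R_n$ denote any remainder that is $O_p(n^{-1})$ under (A) and $o_p(n^{-1/2})$ under (A)$'$. If the $\epsilon_i^*$ are iid with skewness $\gamma^*$ and the lemma applies in this way, we obtain
\begin{equation}\label{e:master}
\Delta_n=\omega_n|\gamma^*-\gamma|+\mathcal R_n .
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:boot}]
For the residual bootstrap, Lemma \ref{l:cramer} with $u=0$ justifies \eqref{e:master}. By Lemma \ref{l:res}, the first three empirical moments of $r$ are $0$, $\sigma^2\nu/n$ and $\mu_3L/n$, up to $O_p(n^{-1/2})$. Therefore
\begin{equation}\label{e:ell}
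\gamma^*=\gamma\ell_n+O_p(n^{-1/2}),\qquad\ell_n=(L/n)(n/\nu)^{3/2}=1+O(p_0/n).
\end{equation}
This proves both assertions for the residual bootstrap. Note that \eqref{e:ell} needs only (A.1) in place of $p_0=o(n)$.

For the perturbation bootstrap, the Cauchy--Schwarz inequality and $\sum_iH_{ii}^2\le p_0$ give $\bar H=O(\sqrt{p_0/n})$. Put $\delta_n=\bar H+n^{-1/2}$, which tends to zero. If $|v_i|\le C\alpha_i^3$, then Lemma \ref{l:res} and (A.2) give
\begin{equation}\label{e:weighted}
n^{-1}\sum_iv_i(r_i^k-\E\epsilon_1^k)=O_p(\delta_n),\qquad k=2,3 .
\end{equation}
In particular $\tilde\Gamma=\sigma^2I_q+O_p(\delta_n)$ and $\tilde s^2=\sigma^2+O_p(\delta_n)$. Apply Lemma \ref{l:edge} with $e_i=r_iw_i$, weights $\tilde a_i=\tilde\Gamma^{-1/2}a_i$, $Q=nM/(\nu\tilde s^2)$ and $l=0$. Condition \eqref{e:E1} holds because $\E\sum_i\alpha_i^6r_i^6=O(n)$, and \eqref{e:E2} follows from (A.5). The coefficients of the expansion are the entries of
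\[
\sum_i\tilde a_i^{\otimes3}r_i^3\qquad\text{and}\qquad(\nu\tilde s^2)^{-1}\sum_i\tilde a_iM_{ii}r_i^3 .
\]
By \eqref{e:weighted}, these differ from $\gamma\sum_ia_i^{\otimes3}$ and $\gamma\nu^{-1}\sum_ia_iM_{ii}$ by $O_p(n^{-1/2}\delta_n)$. Comparison with Theorem \ref{t:edge} gives $\Delta_n=O_p(n^{-1/2}\delta_n)+\mathcal R_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:cal}]
By Lemma \ref{l:res}, $s^2-\sigma^2=O_p(n^{-1/2})$ and $\sum_iM_{ii}r_i=O_p(n^{1/2})$. Part (c) of that lemma then gives
\[
\sum_i(r_i^3-3s^2M_{ii}r_i)=\mu_3L+O_p(\bar L^{1/2}).
\]
As $L\le n$, it follows that $\hat\gamma-\gamma=O_p(\bar L^{-1/2})$; for $L<1$ this is trivial. So $\hat\gamma=O_p(1)$, and $\epsilon_1^*/s$ has conditional sixth moment $O_p(1)$. Its characteristic function is bounded by $e^{-\theta^2/4}$, which gives \eqref{e:E2}. Thus \eqref{e:master} holds with $\gamma^*=\hat\gamma$. All the assertions now follow from $\omega_n=O(n^{-1/2})$ and the lower bound on $L$ in Lemma \ref{l:res}.
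\end{proof}

\begin{proof}[Proof of Theorem \ref{t:low}]
Put on $\Theta_n$ the product prior whose factors are proportional to $\cos^2(\pi x/B_n)$, where $x$ is measured from the centre of the cube. If $f$ is its density, then
\[
\int\big(\sqrt{f(x-v)}-\sqrt{f(x)}\big)^2dx\le\int(v\cdot\nabla\sqrt f)^2=\pi^2\|v\|^2/B_n^2 .
\]
So a shift by $v$ moves the prior by at most $\pi\|v\|/B_n$ in total variation. The data are equivalent to the pair $(\beta_\A+(X_1'X_1)^{-1}X_1'\epsilon,\ M\epsilon)$. Conditioning on $\epsilon$, we see that the law of this pair is within
\[
\pi B_n^{-1}[\tr\{(X_1'X_1)^{-1}\}]^{1/2}=o(1)
\]
of the product of the prior and $P_g$. Hence the marginal laws of the data under $F_g$ and $F_{-g}$ are at distance at most $\TV(P_g,P_{-g})+o(1)$.

By Theorem \ref{t:edge}, $\Law_{\beta,\pm g}(R_n)$ is within $C/n$ of $\Phi\pm g\Pi_n$, uniformly in $\beta$ and $g$. The two events $\{d(\hat P,\Phi\pm g\Pi_n)<g\omega_n\}$ are disjoint. Therefore
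\begin{equation}\label{e:lecam}
\max_\pm\sup_{\beta\in\Theta_n}\Pb_{\beta,\pm g}\Big(d\big(\hat P,\Law_{\beta,\pm g}(R_n)\big)\ge g\omega_n-\frac Cn\Big)\ge\frac{1-\TV(P_g,P_{-g})}2-o(1).
\end{equation}
Take $g=c_1\bar L^{-1/2}$ with $c_1$ small. The first bound of Lemma \ref{l:family} gives the first assertion.

Now suppose $\liminf\sqrt n\,\omega_n>0$. If $c_1\omega_n\bar L^{-1/2}\ge2C/n$, the same choice gives the second assertion. Otherwise take $g=K/\sqrt n$, with the constant $K$ so large that $g\omega_n-C/n\ge1/n$. Then use \eqref{e:lecam} and the second bound of Lemma \ref{l:family}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:rep}]
The matrix $M$ centers each group. A group of size $m$ contributes $(m-1)(m-2)/m$ to $L$. Hence $L\le\max(0,n-2p_0)\le\nu^2/n$, and
\[
\ell_n\le(\nu/n)^{1/2}\le1-p_0/(2n).
\]
For $q=1$, the measure of Lemma \ref{l:edge} satisfies
\begin{equation}\label{e:half}
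\Psi((-\infty,0])=\frac12+\frac1{6\sqrt{2\pi}}\sum_ia_i^3\E e_i^3 .
\end{equation}

(a) Lemma \ref{l:edge} applies to both bootstraps as in the proof of Theorem \ref{t:boot}. Only (A.1) is needed for this. Indeed $\tilde\Gamma=\sigma^2\nu/n+o_p(1)$ and $\tilde s^2=\sigma^2\nu^{-1}\sum_iM_{ii}^2+o_p(1)$ stay away from zero in probability. For both schemes the sum in \eqref{e:half} is
\[
n^{-1/2}\,\frac{n^{-1}\sum_ir_i^3}{(n^{-1}\sum_ir_i^2)^{3/2}}=n^{-1/2}\gamma\ell_n+O_p(n^{-1}).
\]
For $R_n$ it is $n^{-1/2}\gamma$. Subtracting proves (a).

(b) Under $F_g$ we have $M\epsilon\ne0$ almost surely. So on $\{\hat\A=\A\}$ the sign of $R_n$ is that of $\sum_i\epsilon_i$. Lemma \ref{l:edge} with $Q=0$ and $l=0$ gives, for any $p_0<n$,
\[
\Pb_{\beta,g}(R_n\le0)=\frac12+\frac g{6\sqrt{2\pi n}}+O(n^{-1}).
\]
Repeat the proof of Theorem \ref{t:low} for this one probability, with $(6\sqrt{2\pi n})^{-1}$ in place of $\omega_n$. Then use $\bar L\le\max(1,n-2p_0)$.
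\end{proof}

\begin{proof}[Proof of Theorem \ref{t:lasso}]
We use the KKT construction of Zhao and Yu (2006) and Wainwright (2009). Suppose the response is $X\tilde\beta+e$, with $\tilde\beta$ supported on $\A$. Define
\[
t_j=\tilde\beta_j+v_j'e-\lambda\zeta_j/2\quad(j\in\A),\qquad t_j=0\quad(j\notin\A).
\]
The residual at $t$ is $Me+\lambda X_1\zeta/2$. Suppose that
\begin{equation}\label{e:kkt}
\sgn(t_\A)=\sgn(\beta_\A),\qquad|(X^j)'Me|<\eta\lambda/2\quad\text{for }j\notin\A .
\end{equation}
By (L.1), $t$ then satisfies the KKT conditions, strictly outside $\A$. As $X_1$ has full rank, $t$ is the unique Lasso solution.

Let $\mathcal S$ be the set of the $p$ vectors $v_j$, $j\in\A$, and $MX^j$, $j\notin\A$. Suppose the $e_i$ are independent and centered, with $\sum_i\E e_i^6\le Kn$ and
\begin{equation}\label{e:var}
\sum_iv_i^2\E e_i^2\le C_\sigma\,\mathcal N(v)^2/\log(np)\qquad\text{for all }v\in\mathcal S .
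\end{equation}
Truncation at $n^{1/3}$ changes $e$ with probability at most $K/n$. It shifts the mean of $v'e$ by at most $Kn^{-2/3}\|v\|_\infty$, which is at most $\mathcal N(v)$ for large $n$. Bernstein's inequality and a union bound give $C_0=C_0(\sigma)$ such that
\begin{equation}\label{e:bern}
\Pb\big(|v'e|>C_0\,\mathcal N(v)\text{ for some }v\in\mathcal S\big)\le(K+2)/n .
\end{equation}

This applies to $e=\epsilon$. For $e=\epsilon^*$ the sixth moment condition holds with $K=O_p(1)$. For the residual and calibrated bootstraps, the conditional variance is at most $2\sigma^2$ with probability tending to one, which gives \eqref{e:var}.

For the perturbation bootstrap, the left side of \eqref{e:var} is $f(\epsilon)^2$, where $f(\epsilon)=\|\diag(v)M\epsilon\|$. This function is convex and $\|v\|_\infty$-Lipschitz. At the errors truncated at $n^{1/3}$, its mean is at most $2\sigma\|v\|$ for large $n$. By \eqref{e:tal}, with probability $1-O(n^{-1})$,
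\[
f(\epsilon)\le2\sigma\|v\|+4n^{1/3}\|v\|_\infty\sqrt{\log(np)}\qquad\text{for all }v\in\mathcal S .
\]
So \eqref{e:var} holds in this case too.

Take $K_0>2C_0/\eta$, and let $(\tilde\beta,e)$ be $(\beta,\epsilon)$, $(\bar\beta,\epsilon^*)$ or $(\hat\beta,\epsilon^*)$. Outside the events in \eqref{e:bern}, (L.2) gives the second part of \eqref{e:kkt}. The first part holds because, by (L.3),
\[
|t_j-\beta_j|\le\lambda|\zeta_j|+2C_0\,\mathcal N(v_j)<|\beta_j|,\qquad j\in\A.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:dcl}]
With probability $1-O(n^{-1})$ the Lasso recovers the signs, and its residual vector is then $r+u$. The centered residuals have empirical variance $\sigma^2+o_p(1)$ and empirical sixth moment $O_p(1)$. So the preceding proof applies with $(\tilde\beta,e)=(\hat\beta,\epsilon^*)$, and $\hat\beta^*$ recovers the signs with conditional probability $1-O_p(n^{-1})$.

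Multiply both pivots by $(n\Omega)^{-1/2}$, which leaves $d$ unchanged. On the events just described they become
\[
\hat\sigma^{-1}\sum_ia_i\epsilon_i\qquad\text{and}\qquad\Big(n^{-1}\sum_i\epsilon_i^{*2}\Big)^{-1/2}\sum_ia_i\epsilon_i^* .
\]
Let $\Psi_0$ be the measure of Lemma \ref{l:edge} for $e=\epsilon/\sigma$, $Q=I$ and $l=0$. The difference between the centered residuals and $\epsilon$ has empirical second moment $o_p(1)$ and empirical sixth moment $O_p(1)$. Its empirical third absolute moment is thus $o_p(1)$, so the skewness of $\epsilon_1^*$ is $\gamma+o_p(1)$. By Lemmas \ref{l:edge} and \ref{l:cramer}, the conditional law of the second pivot is within $o_p(n^{-1/2})$ of $\Psi_0$.

Let $J$ be the centering matrix. Then $n\hat\sigma^2=\|J(M\epsilon+u)\|^2$. This quadratic has mean $n\sigma^2\kappa_n$, where
\[
\kappa_n=n^{-1}\tr(MJM)+V_n/\sigma^2=1-p_0/n+V_n/\sigma^2+O(n^{-1})\to1 .
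\]
Apply Lemma \ref{l:edge} to $\sqrt{\kappa_n}$ times the first pivot, with $Q=MJM/\kappa_n$ and $l=2MJu/(\sigma\kappa_n)$. Here $\sum_ia_il_i=0$. Also $n^{-1}\sum_i(Q_{ii}-1)^2\to0$, since $MJM$ has diagonal entries in $[0,1]$ and trace at least $\nu-1$. So the law of the first pivot is within $o(n^{-1/2})$ of $B\mapsto\Psi_0(\sqrt{\kappa_n}B)$.

The distance between this measure and $\Psi_0$ is at most $C|\kappa_n-1|$, as one sees by differentiating the density in the scale. It is at least $c|\kappa_n-1|$, as one sees on the unit ball, because $\Psi_0$ and $\Phi$ agree on centered balls. This completes the proof.
\end{proof}

\end{document}
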